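\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Optimal moduli for reflexive subspaces of $L^1$]{Optimal moduli of convexity and smoothness for reflexive subspaces of commutative and noncommutative $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lajara, Pallar\'es and Troyanski renormed $L^1(\mu)$, for a probability $\mu$, with explicit estimates for the moduli of convexity and smoothness of all its reflexive subspaces. We improve their convexity estimate while keeping the smoothness estimate, and we prove that the resulting pair is optimal among all equivalent norms on $L^1[0,1]$. The possible rates of convexity are characterized by a Dini condition. The same estimates hold in the predual of every $\sigma$-finite von Neumann algebra. Moreover, the predual of an arbitrary von Neumann algebra has an equivalent norm with modulus of convexity of power type 2 on each reflexive subspace.
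\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X$ be a normed space with unit sphere $S_X$. We are concerned with its moduli of convexity and smoothness,
\begin{align*}
\delta_X(\eps)&=\inf\Big\{1-\Big\|\frac{x+y}2\Big\|: x,y\in S_X,\ \|x-y\|=\eps\Big\},\qquad 0<\eps\le2,\\
\rho_X(\tau)&=\sup\Big\{\frac{\|x+\tau y\|+\|x-\tau y\|}2-1: x,y\in S_X\Big\},\qquad \tau>0.
\end{align*}
The modulus of convexity has \emph{power type 2} if $\inf_\eps\delta_X(\eps)/\eps^2>0$, and $X$ is \emph{uniformly smooth} if $\rho_X(\tau)=o(\tau)$ as $\tau\to0$. Subspaces are real-linear and of dimension at least two. A \emph{plane} is a two-dimensional subspace.

By Rosenthal's theorem \cite{Ros}, a reflexive subspace of $L^1(\mu)$ embeds in an $L^p$ space with $p>1$. In preduals of von Neumann algebras, reflexive subspaces are superreflexive by a theorem of Jarchow \cite{Jar}, and the analogue of Rosenthal's theorem is due to Junge and Parcet \cite{JP}. These results treat one subspace at a time.

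For a probability $\mu$, a single norm on $L^1(\mu)$ can make all reflexive subspaces uniformly convex \cite{DKT}, or uniformly smooth \cite{FMZ}. Raja \cite{Raja} obtained both properties in every space that is strongly generated by a super weakly compact set. See \cite{HKPP,LR} for the relevant properties of von Neumann preduals. These renormings come with no rates. The best quantitative result we know is that of Lajara, Pallar\'es and Troyanski \cite{LPT}. With both extrema taken over $f\in X$, $\|f\|_1=1$, put
$$C_X(t)=\inf\mu(|f|>t),\qquad G_X(t)=\sup\int(|f|-t)_+\,d\mu .$$
They constructed an Orlicz norm on $L^1(\mu)$ for which every subspace $X$ satisfies
\begin{equation}\label{eq:LPT}
\delta_X(\eps)\ge K_1\eps^2\sup_{0<t<1}t^2C_X(t)^3,\qquad
\rho_X(\tau)\le K_2\tau^2\int_0^{1/\tau}G_X(t)\,dt .
\end{equation}

Our purpose is to find the optimal estimates of this kind, and to prove them without assuming commutativity. Let $\M$ be a von Neumann algebra with predual $(\M_*,\|\cdot\|_1)$, and let $\varphi$ be a normal state on $\M$. Write $\|a\|_\varphi^2=\frac12\varphi(a^*a+aa^*)$. For $x\in\M_*$ and $s,t>0$ define
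\begin{align*}
E_s(x)&=\|x\|_1-\sup\{|x(paq)|:\ \|a\|\le1,\ p,q\text{ projections},\ \varphi(p),\varphi(q)\le s\},\\
H_t(x)&=\sup\big\{\re x(a)-\tfrac t2\|a\|_\varphi^2:\ \|a\|\le1\big\}.
\end{align*}
A \emph{weight} is a continuous nondecreasing function $w:[0,1]\to[0,\infty)$ that is positive on $(0,1]$. We call it \emph{admissible} if
\begin{equation}\label{eq:Dini}
\int_0^1 w(s)^2\,\frac{ds}s<\infty .
\end{equation}
For such a weight put $\Lambda(x)=\int_0^1E_s(x)\,dw(s)$. The indexes of a subspace $X\subset\M_*$ are
$$E_X(s)=\inf E_s(x),\qquad \Lambda_X=\inf\Lambda(x),\qquad H_X(t)=\sup H_t(x),$$
where $x\in X$, $\|x\|_1=1$. Since $E_s(x)$ is nonnegative and nonincreasing in $s$,
\begin{equation}\label{eq:LE}
\Lambda(x)\ge w(s)E_s(x),\qquad 0<s\le1 .
\end{equation}

The real or complex space $L^1(\mu)$ is covered by taking $\M=L^\infty(\mu)$ and $\varphi(a)=\int a\,d\mu$. In this case, with $f^*$ the decreasing rearrangement of $|f|$,
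\begin{equation}\label{eq:comm}
E_s(f)=\inf_{\mu(D)\le s}\int_{\Omega\setminus D}|f|\,d\mu,\qquad
\Lambda(f)\ge\int_0^1f^*w,\qquad H_t(f)=\int M_t(|f|)\,d\mu,
\end{equation}
where $M_t(u)=\frac1t\int_0^t(u-r)_+\,dr$. This function equals $u^2/(2t)$ for $u\le t$, and $u-t/2$ for $u\ge t$.

We now state the results. The proofs are in Sections 2--4.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a normal state on a von Neumann algebra $\M$, and let $w$ be an admissible weight. There are an equivalent norm on $\M_*$ and constants $K_1,K_2>0$, depending only on $w$, such that in this norm every subspace $X$ satisfies
\begin{gather}
\delta_X(\eps)\ge K_1\Lambda_X^2\,\eps^2\ge K_1\eps^2\sup_{0<s<1}w(s)^2E_X(s)^2,\qquad0<\eps\le2,\tag{A}\\
\rho_X(\tau)\le K_2\,\tau H_X(1/\tau),\qquad\tau>0.\tag{B}
\end{gather}
On $L^1(\mu)$ this norm is an Orlicz norm.
\end{theorem}

To apply the theorem to a reflexive subspace $X$ we use Akemann's criterion for weak compactness \cite[Theorem III.5.4]{Tak}. It gives a normal state $\omega$ and, for each $\eta>0$, a number $\gamma(\eta)>0$ such that
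\begin{equation}\label{eq:Ak}
|x(a)|\le\eta\|x\|_1\quad\text{whenever } x\in X,\ \|a\|\le1,\ \|a\|_\omega^2\le\gamma(\eta).
\end{equation}
If $\varphi$ is faithful, then $\|a_n\|_\varphi\to0$ implies $\|a_n\|_\omega\to0$ for bounded sequences, so we may take $\omega=\varphi$. Hence $E_X(s)\to1$ as $s\to0$, and $H_X(t)\to0$ as $t\to\infty$. Thus, for faithful $\varphi$, every reflexive subspace is uniformly smooth and has modulus of convexity of power type 2.

Let us compare Theorem \ref{thm:main} with \eqref{eq:LPT}. In $L^1(\mu)$ we have $H_X(t)\le\frac1t\int_0^tG_X$, so (B) implies the second estimate in \eqref{eq:LPT}. The commutative form of (B) is in fact implicit in the proof given in \cite{LPT} for their norm. The gain is in (A). Since $\int f^*w\ge\frac12tC_X(t)\,w(C_X(t)/2)$ for normalized $f\in X$, the weight $w(s)=\log^{-(1+\eta)/2}(e/s)$, $\eta>0$, replaces
\begin{equation}\label{eq:log}
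t^2C_X(t)^3\qquad\text{by}\qquad\frac{t^2C_X(t)^2}{\log^{1+\eta}(e/C_X(t))}.
\end{equation}
The improvement can be much larger than this. If $X$ is spanned by the indicators of $n$ disjoint sets of measure $1/n$, then \eqref{eq:LPT} gives a constant of order $n^{-3}$. Since $E_X(1/(2n))\ge1/2$, estimate (A) gives $(\log n)^{-1-\eta}$.

The next theorem shows that no equivalent norm, Orlicz or not, does better. From here on $L^1[0,1]$ is the real space.

\begin{theorem}\label{thm:opt}
Let $L^1[0,1]$ carry an arbitrary equivalent norm.
\begin{enumerate}
\item[(a)] There are an admissible weight $w$ and $\eps_0>0$ with the following property. For all $0<s\le1/8$ and $0<m\le1/16$ there is a plane $X$ such that
$$E_X(s)\ge m\qquad\text{and}\qquad\delta_X(\eps)\le w(s)^2m^2\eps^2\quad(0<\eps\le\eps_0).$$
\item[(b)] There is a constant $C$ with the following property. For every subspace $Y$ and every $0<\tau\le1$ there is a plane $X$ such that
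$$H_X(t)\le CH_Y(t)\quad(t>0)\qquad\text{and}\qquad\rho_X(\tau)\ge C^{-1}\tau H_Y(1/\tau).$$
\item[(c)] For every positive function $\rho_0(\tau)=o(\tau)$ there is a plane $X$ such that $\limsup_{\tau\to0}\rho_X(\tau)/\rho_0(\tau)=\infty$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) concern classes of subspaces with a given bound on an index. In (a) the class is defined by one value of $E_X$, and in (b) the plane depends on $\tau$. We do not claim that (A) and (B) are sharp for each individual subspace. Part (c) shows that no norm gives all reflexive subspaces a modulus of smoothness of power type. It is a routine category argument, included for completeness. Its power type case goes back to a result of Vanderwerff, see \cite{HMZ}.

We also obtain the exact range of weights.

\begin{corollary}\label{cor:iff}
For a weight $w$ the following are equivalent.
\begin{enumerate}
\item[(i)] $w$ is admissible.
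\item[(ii)] For some equivalent norm on $L^1[0,1]$ and some $K>0$, all $X$ and $\eps$ satisfy
$$\delta_X(\eps)\ge K\eps^2\inf_{f\in X,\ \|f\|_1=1}\Big(\int_0^1f^*w\Big)^2 .$$
\item[(iii)] For some equivalent norm on $L^1[0,1]$ and some $K>0$, all $X$ and $\eps$ satisfy
$$\delta_X(\eps)\ge K\eps^2\sup_{0<t<1}t^2C_X(t)^2\,w(C_X(t))^2 .$$
\end{enumerate}
\end{corollary}

In particular, \eqref{eq:log} cannot be achieved with $\eta=0$.

A faithful normal state exists exactly when $\M$ is $\sigma$-finite. Our last result removes this hypothesis as far as is possible. It applies to $L^1(\mu)$ for every measure $\mu$, and to the dual of every $C^*$-algebra.

\begin{theorem}\label{thm:all}
The predual of every von Neumann algebra $\M$ has an equivalent norm whose restriction to each reflexive subspace has modulus of convexity of power type 2. The norm can be chosen so that these restrictions are also uniformly smooth if and only if $\M$ is $\sigma$-finite.
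\end{theorem}

As in \cite{LPT}, we define the norm by a modular and estimate its second differences. Mixing the $L^\infty$ and $L^2$ norms in the dual to gain smoothness is an idea from \cite{BF,FMZ}. The main new step is Lemma \ref{lem:tel}, whose successive compressions resemble Cuculescu's construction \cite{Cuc}. The use of martingales as obstructions to renorming, in Section 3, follows Pisier \cite{Pis}.

\section{Proof of the Main Theorem}

\subsection*{The norm}

The functions $H_t$ are convex, nonnegative, invariant under unimodular scalars, and nonincreasing in $t$. Directly from the definition,
\begin{gather}
\|x\|_1-\tfrac t2\le H_t(x)\le\|x\|_1,\qquad H_t(x)\ge\tfrac1{2t}\quad\text{if }\|x\|_1=1\le t,\label{eq:H1}\\
H_t(\alpha x)=\alpha H_{t/\alpha}(x)\quad(\alpha>0),\qquad H_t(\alpha x)\le\alpha^2H_t(x)\quad(\alpha\ge1).\label{eq:H2}
\end{gather}
For the last inequality, replace $a$ by $a/\alpha$. Next, write two contractions as $c+d$ and $c-d$. Then $c,d$ are contractions, and the parallelogram law for $\|\cdot\|_\varphi$ gives
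\begin{equation}\label{eq:H3}
H_t(x+v)+H_t(x-v)\le2H_t(x)+2H_t(v).
\end{equation}

We may assume $w(1)=1$. Put
$$w_k=w(\min\{1,2^{7-k}\}),\qquad W=\sum_{k\ge0}w_k^2,\qquad\Phi(x)=\sum_{k\ge0}w_k^2H_{2^k}(x).$$
By \eqref{eq:Dini}, $W<\infty$. Let $\|\cdot\|$ be the Minkowski functional of $\{\Phi\le1\}$. Since $H_1\le\Phi\le WH_1$, \eqref{eq:H1} shows that
\begin{equation}\label{eq:equiv}
\tfrac23\|x\|_1\le\|x\|\le W\|x\|_1 .
\end{equation}
By \eqref{eq:comm}, on $L^1(\mu)$ this is the Luxemburg norm of $\sum w_k^2M_{2^k}$. The function $\Phi$ is continuous and equals $1$ on the unit sphere. So \eqref{eq:H2} and convexity give
\begin{equation}\label{eq:mod}
\|x\|^2\le\Phi(x)\quad\text{if }\|x\|\le1,\qquad\|x\|\le\Phi(x)\quad\text{if }\|x\|\ge1 .
\end{equation}

\subsection*{(A) Estimate for the modulus of convexity}

We shall bound from below
$$D^2\Phi(x;v)=\liminf_{h\to0}\frac{\Phi(x+hv)+\Phi(x-hv)-2\Phi(x)}{h^2}.$$

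It is convenient to work with self-adjoint elements. Let $\N=M_2(\M)$, and let $\B$ be the set of self-adjoint contractions in $\N$. For self-adjoint $a,c\in\N$ put
$$\psi(c)=\tfrac12\varphi(c_{11}+c_{22}),\qquad\langle a,c\rangle=\tfrac12\psi(ac+ca),\qquad\|c\|_\psi^2=\psi(c^2).$$
For $x\in\M_*$ let $\tilde x$ be the hermitian normal functional on $\N$ with $\tilde x(c)=\re x(c_{12})$ for $c=c^*$. Its norm is $\|x\|_1$. We have $\|c\|_\psi\ge\|c_{12}\|_\varphi$, with equality when $c_{11}=c_{22}=0$. Therefore
$$H_t(x)=\sup_{c\in\B}F(c),\qquad F(c)=\tilde x(c)-\tfrac t2\|c\|_\psi^2 .$$
Since $F$ is weak$^*$ upper semicontinuous, the supremum is attained, and we choose a maximizer $a$ with $a_{11}=a_{22}=0$. Define
$$y=\tilde x-t\langle a,\cdot\rangle,\qquad e^\pm=\mathbf 1_{(1/2,1]}(\pm a),\qquad e=e^++e^- .$$
As $a^2$ is a diagonal matrix, $e=\operatorname{diag}(p,q)$ for projections $p,q\in\M$. Moreover $e\le4a^2$. We have
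\begin{equation}\label{eq:F}
F(c)=F(a)+y(c-a)-\tfrac t2\|c-a\|_\psi^2 ,
\end{equation}
so maximality gives $y(c-a)\le0$ for $c\in\B$, that is, $y(a)=\|y\|_1$.

Let $y=y^+-y^-$ be the Jordan decomposition and $|y|=y^++y^-$. Then $y^+(1-a)=y^-(1+a)=0$. Thus $y^\pm$ is supported in the spectral projection of $a$ at $\pm1$, and
\begin{equation}\label{eq:supp}
y^\pm(c)=y^\pm(e^\pm ce^\pm),\qquad y(ac+ca)=2|y|(c),\qquad c\in\N .
\end{equation}

\begin{lemma}\label{lem:pert}
If $d\in\N$ is self-adjoint and $e^+de^+=e^-de^-=0$, then for every $v\in\M_*$
$$D^2H_t(x;v)\ge2\tilde v(d)-t\|d\|_\psi^2-8|y|(d^2).$$
\end{lemma}

\begin{proof}
Let $h\in\mathbb R$ satisfy $|h|\,\|d\|\le1/4$, and put $g=1-e^+$. Then $d=gd+dg-gdg$ and $\frac12g\le1-a$. From $(\frac12g-2hd)^2\ge0$ we get $h(gd+dg)\le\frac14g+4h^2d^2$. Also $-h\,gdg\le\frac14g$. Hence $a+hd\le1+4h^2d^2$. In the same way, using $e^-$, we get $-(a+hd)\le1+4h^2d^2$. Consequently
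$$a_h=(1+4h^2d^2)^{-1/2}(a+hd)(1+4h^2d^2)^{-1/2}$$
belongs to $\B$, and $a_h=a+hd-2h^2(d^2a+ad^2)+O(|h|^3)$ in norm. By \eqref{eq:F} and \eqref{eq:supp},
\begin{align*}
H_t(x+hv)&\ge F(a_h)+h\tilde v(a_h)\\
&=H_t(x)+h\big(y(d)+\tilde v(a)\big)+h^2\big(\tilde v(d)-4|y|(d^2)-\tfrac t2\|d\|_\psi^2\big)+O(|h|^3).
\end{align*}
Add the inequalities for $h$ and $-h$.
\end{proof}

Now fix $x$ with $\|x\|_1\le3/2$. For $k\ge0$ let $a_k,y_k,e_k^\pm,e_k$ be the objects above for $t=2^k$. Given $b\in\B$, define
$$c_{-1}=b,\qquad c_k=e_k^+c_{k-1}e_k^++e_k^-c_{k-1}e_k^-,\qquad d_k=c_{k-1}-c_k .$$
Then $c_k\in\B$, $c_k=e_kc_ke_k$ and $e_k^\pm d_ke_k^\pm=0$. So Lemma \ref{lem:pert} applies to real multiples of $d_k$ at the scale $2^k$. The projections at different scales need not commute. Nevertheless, the negative terms in Lemma \ref{lem:pert} have a bounded sum.

\begin{lemma}\label{lem:tel}
We have $\psi(e_k)\le24\cdot2^{-k}$ for all $k\ge0$, and
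$$\sum_{k\ge0}\Big(2^k\|d_k\|_\psi^2+8|y_k|(d_k^2)\Big)\le L:=1100 .$$
\end{lemma}

\begin{proof}
Put $\beta_k=2^k\|a_k\|_\psi^2$. Testing $H_{2^{k-1}}(x)$ at $a_k$ gives $H_{2^{k-1}}(x)\ge H_{2^k}(x)+\beta_k/4$. Hence
$$\sum_{k\ge0}\beta_k\le4\|x\|_1\le6,\qquad\psi(e_k)\le2^{2-k}\beta_k\le24\cdot2^{-k}.$$
Since $c_k^2\le e_k$, for $k\ge1$ we have
$$2^k\|d_k\|_\psi^2\le2^{k+1}\big(\psi(e_{k-1})+\psi(e_k)\big)\le16\beta_{k-1}+8\beta_k .$$
Also $\|d_0\|_\psi^2\le4$, so $\sum2^k\|d_k\|_\psi^2\le148$.

For the other sum, note that $d_ke_k^\pm=(1-e_k^\pm)c_{k-1}e_k^\pm$. Therefore $e_k^\pm d_k^2e_k^\pm=e_k^\pm(c_{k-1}^2-c_k^2)e_k^\pm$, and \eqref{eq:supp} yields
\begin{equation}\label{eq:tel}
|y_k|(d_k^2)=|y_k|(c_{k-1}^2)-|y_k|(c_k^2).
\end{equation}
We compare $|y_k|(c_{k-1}^2)$ with $|y_{k-1}|(c_{k-1}^2)$ for $k\ge1$. Write $c_{k-1}^2=r^++r^-$, where $0\le r^\pm\le e_{k-1}^\pm\le1\pm a_{k-1}$, and put $r=r^+-r^-$. By \eqref{eq:supp}, $|y_{k-1}|(c_{k-1}^2)=y_{k-1}(r)$. On the other hand,
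\begin{align*}
|y_k|(c_{k-1}^2)-y_k(r)&=2y_k^+(r^-)+2y_k^-(r^+)\\
&\le2y_k^+(1-a_{k-1})+2y_k^-(1+a_{k-1})\\
&=2y_k(a_k-a_{k-1})\le2(y_k-y_{k-1})(a_k-a_{k-1}).
\end{align*}
The last step uses $y_{k-1}(a_k-a_{k-1})\le0$. Now $y_k-y_{k-1}=2^{k-1}\langle a_{k-1}-2a_k,\cdot\rangle$ and $\|r\|_\psi\le\psi(e_{k-1})^{1/2}\le2\|a_{k-1}\|_\psi$. So the Cauchy--Schwarz inequality gives
\begin{align*}
(|y_k|-|y_{k-1}|)(c_{k-1}^2)&\le(y_k-y_{k-1})(r+2a_k-2a_{k-1})\\
&\le2^{k-1}\big(\|a_{k-1}\|_\psi+2\|a_k\|_\psi\big)\big(4\|a_{k-1}\|_\psi+2\|a_k\|_\psi\big)\\
&\le9(\beta_{k-1}+\beta_k).
\end{align*}
Finally $|y_0|(b^2)\le\|y_0\|_1=y_0(a_0)\le\tilde x(a_0)\le3/2$. Summing \eqref{eq:tel}, we obtain $\sum|y_k|(d_k^2)\le3/2+108<110$. Since $148+880\le L$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:key}
If $\|x\pm v\|\le1$, then $1-\|x\|^2\ge\Lambda(v)^2/(2L)$.
\end{prop}

\begin{proof}
We first show that
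\begin{equation}\label{eq:hess}
D^2\Phi(x;v)\ge\Lambda(v)^2/L\qquad\text{for all $v$, whenever }\|x\|_1\le3/2 .
\end{equation}
Choose $b\in\B$ with $\tilde v(b)=\|v\|_1$, and construct $c_k,d_k$ as above. Write $e_k=\operatorname{diag}(p_k,q_k)$. Then $(c_k)_{12}=p_k(c_k)_{12}q_k$, and $\varphi(p_k),\varphi(q_k)\le2\psi(e_k)\le2^{6-k}$. Therefore
$$\tilde v(b-c_k)\ge E_s(v)\ge0\qquad\text{for }s\ge2^{6-k}.$$
The difference $w_k-w_{k+1}$ is the mass of $dw$ on $(2^{6-k},2^{7-k}]\cap(0,1]$. Summation by parts thus gives
$$\liminf_{n\to\infty}\sum_{k=0}^nw_k\tilde v(d_k)\ge\sum_{k\ge0}(w_k-w_{k+1})\,\tilde v(b-c_k)\ge\Lambda(v).$$
Let $\theta\ge0$. For $k\le n$ apply Lemma \ref{lem:pert} with $t=2^k$ and $d=\theta d_k/w_k$. The remaining terms of $\Phi$ are convex, so Lemma \ref{lem:tel} gives
$$D^2\Phi(x;v)\ge2\theta\sum_{k=0}^nw_k\tilde v(d_k)-L\theta^2 .$$
Letting $n\to\infty$ and taking $\theta=\Lambda(v)/L$, we get \eqref{eq:hess}.

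Suppose now that $\|x\pm v\|\le1$. By \eqref{eq:equiv}, inequality \eqref{eq:hess} holds at every point of the segment $[x-v,x+v]$. A continuous function on an interval whose symmetric second derivates are nonnegative is convex (Schwarz's theorem, see \cite[Section I.10]{Zyg}). Hence $h\mapsto\Phi(x+hv)-h^2\Lambda(v)^2/(2L)$ is convex on $[-1,1]$. It follows that $\Phi(x)\le1-\Lambda(v)^2/(2L)$, and we conclude by \eqref{eq:mod}.
\end{proof}

Take $f,g\in X$ with $\|f\|=\|g\|=1$ and $\|f-g\|=\eps$. Put $x=(f+g)/2$ and $v=(f-g)/2$. Then $\Lambda(v)\ge\Lambda_X\|v\|_1\ge\Lambda_X\eps/(2W)$, and $1-\|x\|\ge\frac12(1-\|x\|^2)$. Proposition \ref{prop:key} and \eqref{eq:LE} now give (A), with $K_1=1/(16LW^2)$.

\subsection*{(B) Estimate for the modulus of smoothness}

If $\tau>1/2$, then $\rho_X(\tau)\le\tau\le4\tau H_X(1/\tau)$ by \eqref{eq:H1}. So let $\tau\le1/2$, and let $x,v\in X$ with $\|x\|=1$ and $\|v\|=\tau$.

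Let $\ell$ be a real-linear subgradient of $\Phi$ at $x$. Then $\ell(x)\ge1$, and $j=\ell/\ell(x)$ has norm one. If $\ell(u)=0$, then $\Phi(x-u)\ge1$. So \eqref{eq:H3} gives $\Phi(x+u)\le1+2\Phi(u)$, and by \eqref{eq:mod} also $\|x+u\|\le1+2\Phi(u)$.

Put $\alpha=1+j(v)\in[1/2,3/2]$ and $u=(v-j(v)x)/\alpha$. Then $u\in X$, $\ell(u)=0$, $\|u\|_1\le6\tau$ and $x+v=\alpha(x+u)$. Using \eqref{eq:H2}, we get
$$\|x+v\|\le1+j(v)+3\Phi(u)\le1+j(v)+3WH_1(u)\le1+j(v)+108W\tau H_X(1/\tau).$$
Averaging over $\pm v$ proves (B) with $K_2=108W$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection*{An inequality for the square of the norm}

For an arbitrary norm write $Q(x,v)=\frac12(\|x+v\|^2+\|x-v\|^2)-\|x\|^2\ge0$. The following observation is used in both remaining sections.

\begin{lemma}\label{lem:centre}
In any normed space, suppose that $\|x+v\|+\|x-v\|=2$. Put $\theta=\|x+v\|-1$ and $u=(v-\theta x)/2$. Then $\|x\|\le1$, $\|x\pm u\|\le1$ and $Q(x,v)=1-\|x\|^2+\theta^2$.
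\end{lemma}

\begin{proof}
We have $\|x\pm v\|=1\pm\theta$ and $x\pm u=\frac12(x\pm v)+\frac12(1\mp\theta)x$.
\end{proof}

For the norm of Theorem \ref{thm:main} it follows that
\begin{equation}\label{eq:Q}
Q(x,v)\ge\Lambda(v)^2/(16L)\qquad\text{for all }x,v\in\M_* .
\end{equation}
Indeed, by homogeneity we may assume the hypothesis of Lemma \ref{lem:centre}. The functional $\Lambda$ is $2$-Lipschitz for $\|\cdot\|_1$, so $\Lambda(v)\le2\Lambda(u)+3|\theta|$. By Proposition \ref{prop:key},
$$\Lambda(v)^2\le8\Lambda(u)^2+18\theta^2\le16L(1-\|x\|^2+\theta^2).$$

\section{Some planes in $L^1[0,1]$ with bad moduli}

In this section $\|\cdot\|$ is an arbitrary equivalent norm on $L^1[0,1]$, scaled so that $\|f\|_1\le\|f\|\le A\|f\|_1$. Put $\eps_0=1/(4A)$. We use two standard facts. First, $\delta_X(\eps)$ can be computed over pairs in the unit ball at distance at least $\eps$ \cite[Section 1.e]{LT}. Second, by a result of Figiel \cite{Fig}, there is an absolute constant $C_0$ such that
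\begin{equation}\label{eq:Fig}
\delta_X(\eps)/\eps^2\le C_0\,\delta_X(\eps')/\eps'^2,\qquad0<\eps\le\eps'\le2 .
\end{equation}

\subsection*{Proofs of Theorem \ref{thm:opt}(a) and Corollary \ref{cor:iff}}

For integers $k,N\ge1$, let $\PP(k,N)$ be the family of planes $X$ in which every $f$ with $\|f\|_1=1$ satisfies $|f|\ge2^k/(4N)$ on a set of measure at least $2^{-k-1}$. Put
$$\delta(k,N)=\inf\{\delta_X(\eps_0):X\in\PP(k,N)\}.$$

\begin{lemma}\label{lem:mart}
The families $\PP(k,N)$ are nonempty, and $\sum_{k\ge1}\sup_NN^2\delta(k,N)\le16A^4$.
\end{lemma}

\begin{proof}
Fix any sequence of positive integers $(N_k)$. For a dyadic interval $I$ with halves $I^+,I^-$, let $h_I=\mathbf 1_{I^+}-\mathbf 1_{I^-}$. A \emph{state at stage $k$} consists of a dyadic interval $I\subset[0,1/2)$ of length $2^{-k}$, a dyadic interval $J\subset[1/2,1)$, and a number $\xi\in N_k^{-1}\mathbb Z$ with $|\xi|<1$. To a state we attach the functions
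$$x=\frac{\mathbf 1_I+\xi h_I}{|I|}+\frac{\mathbf 1_J}{|J|},\qquad v=\frac{h_I}{N_k|I|}+\frac{h_J}{|J|}.$$
Note that $\|x\|_1=\|x\pm v\|_1=2$ and $1\le\|v\|_1\le2$.

The span $X$ of $x$ and $v$ belongs to $\PP(k,N_k)$. Indeed, if $f=\alpha x+\beta v$ and $\|f\|_1=1$, then $\max\{|\alpha|,|\beta|\}\ge1/4$. On one of the halves of $I$ we have
$$|f|=2^k\big(|\alpha|+|\alpha\xi+\beta/N_k|\big)\ge2^k\max\{|\alpha|,|\beta|/N_k\}\ge2^k/(4N_k).$$

Put $r=\frac12(\|x+v\|+\|x-v\|)\in[2,2A]$, and apply Lemma \ref{lem:centre} to $x/r$ and $v/r$. Since $2\eps_0\le\|v/r\|\le2\|u\|+|\theta|$, either $|\theta|\ge\eps_0$ or $2\|u\|\ge\eps_0$. In the second case $1-\|x/r\|^2\ge\delta_X(\eps_0)$. As $\eps_0\le1$ and $\delta_X\le1$, in both cases
\begin{equation}\label{eq:step}
Q(x,v)\ge4\eps_0^2\,\delta_X(\eps_0)\ge4\eps_0^2\,\delta(k,N_k).
\end{equation}

We now run a random walk on the states. It starts at stage $1$ with $I=[0,1/2)$, $J=[1/2,1)$ and $\xi=0$. At each step choose an independent fair sign $\sigma$, replace $J$ by $J^\sigma$, and replace $\xi$ by $\xi+\sigma/N_k$. When $\xi$ reaches $\pm1$, pass to stage $k+1$, replacing $I$ by $I^\pm$ and $\xi$ by $0$. In every case the step changes $x$ into $x+\sigma v$.

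By \eqref{eq:step}, a step made at stage $k$ increases the conditional expectation of $\|x\|^2$ by at least $4\eps_0^2\delta(k,N_k)$. The expected number of steps made at stage $k$ is $N_k^2$, the mean exit time of a simple random walk from $(-N_k,N_k)$. Since $\|x\|^2\le4A^2$ at all times, we obtain
$$\sum_kN_k^2\,\delta(k,N_k)\le A^2/\eps_0^2=16A^4 .$$
The sequence $(N_k)$ was arbitrary, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(a)]
For $0<s\le1/8$ put
$$\kappa(s)=\sup_{0<m\le1/16}m^{-2}\inf\{\delta_X(\eps_0):X\text{ a plane},\ E_X(s)\ge m\}.$$
This function is nondecreasing. Every $X\in\PP(k,N)$ has $E_X(2^{-k-2})\ge1/(16N)$. Given $m$, take $N=\lfloor1/(16m)\rfloor$, so that $m\le1/(16N)$ and $1/m\le32N$. This shows that
$$\kappa(2^{-k-2})\le1024\sup_NN^2\delta(k,N).$$
By Lemma \ref{lem:mart}, $\sum_{k\ge3}\kappa(2^{-k})<\infty$.

Define $w$ by $w(2^{-k-1})^2=C_0\eps_0^{-2}(\kappa(2^{-k})+2^{-k})$ for $k\ge3$, linear between these points and constant on $[1/16,1]$. Then $w$ is admissible, and $w(s)^2>C_0\eps_0^{-2}\kappa(s)$ on $(0,1/8]$. So for each $s$ and $m$ there is a plane with $E_X(s)\ge m$ and $C_0\,\delta_X(\eps_0)/\eps_0^2\le w(s)^2m^2$. Now apply \eqref{eq:Fig}.
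\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Assume (i). Theorem \ref{thm:main} and \eqref{eq:comm} give (ii). To get (iii), use the admissible weight $w_1(s)=w(\min\{2s,1\})$, for which $\int f^*w_1\ge\frac12tC_X(t)w(C_X(t))$ whenever $f\in X$, $\|f\|_1=1$.

Assume (ii). Normalized functions in a plane from $\PP(k,1)$ satisfy $\int f^*w\ge w(2^{-k-2})/16$. So Lemma \ref{lem:mart} gives $\sum w(2^{-k-2})^2<\infty$, which is (i).

Assume (iii). A plane $X\in\PP(k,2^k)$ has $C_X(1/5)\ge2^{-k-1}$. Hence $4^k\delta(k,2^k)\ge K\eps_0^2\,w(2^{-k-1})^2/100$, and Lemma \ref{lem:mart} again gives (i).
\end{proof}

\subsection*{Proof of Theorem \ref{thm:opt}(b)}

Write $\Delta(x,z)=\frac12(\|x+z\|+\|x-z\|)-\|x\|$. This function is even and convex in $z$. Choose $g\in Y$ with $\|g\|_1=1$ and $H_{1/\tau}(g)\ge\frac12H_Y(1/\tau)$. Put $\tau_0=\tau/(2A)$ and $u=\tau_0|g|$.

We first find a function $0\le\zeta\le1$ such that
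\begin{equation}\label{eq:zeta}
\|\zeta\|_1\le\tau_0,\qquad\|\zeta\|_2^2\ge\tfrac12H_1(u),\qquad H_t(\zeta)\le H_t(u)\quad(t>0).
\end{equation}
We have $H_1(u)\le\int_{\{u\le1\}}u^2+\int_{\{u>1\}}u$. If the first integral is the larger one, take $\zeta=u\mathbf 1_{\{u\le1\}}$. Otherwise let $\zeta$ be the indicator of a set of measure $\int_{\{u>1\}}u$. The last condition in \eqref{eq:zeta} then holds because $M_t(r)\ge rM_t(1)$ for $r\ge1$.

Let $r_1,r_2,z_1,z_2,\dots$ be independent symmetric random variables on $[0,1]$, with $|r_1|=|r_2|=1$ and each $|z_i|$ distributed as $\zeta$. Put $R=2A+2$ and $N=\lceil R^2/\|\zeta\|_2^2\rceil$, so that $V=N\|\zeta\|_2^2\in[R^2,2R^2]$. For signs $\sigma_i$ let $x_n=r_1+\sum_{i\le n}\sigma_iz_i$. The sum $S=x_N-r_1$ has $\|S\|_2^2=V$ and $\|S\|_4^4\le3V^2+V\le4V^2$. By Jensen's and H\"older's inequalities,
$$\|x_N\|\ge\|S\|_1\ge\|S\|_2^3/\|S\|_4^2\ge R/2\ge\|x_0\|+1 .$$
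Averaging over the signs, we get $\sum_{n\le N}\mathbb E\,\Delta(x_{n-1},z_n)\ge1$. So for some $n\le N$ and some choice of signs, $x=x_{n-1}$ satisfies $\Delta(x,z_n)\ge1/N$. By convexity, one of the two functions $y=z_n/\tau_0\pm r_2$ satisfies $\Delta(x,\tau_0y)\ge1/N$. Let $X$ be the span of $x$ and $y$.

We have $1\le\|x\|\le A\|x\|_2\le2AR$ and $\|\tau_0y\|\le2A\tau_0=\tau$. Hence, by \eqref{eq:zeta} and \eqref{eq:H2},
$$\rho_X(\tau)\ge\frac1{2ARN}\ge\frac{H_1(\tau_0g)}{8AR^3}\ge\frac{\tau H_{1/\tau}(g)}{32A^3R^3}\ge\frac{\tau H_Y(1/\tau)}{64A^3R^3}.$$

It remains to estimate $H_X$. Let $f=\alpha x+\beta y$ with $\|f\|_1=1$. Integrating against $r_1$ and $r_2$ shows that $|\alpha|,|\beta|\le1$. Thus $f=f_1+\beta z_n/\tau_0$ with $\|f_1\|_2^2\le4R^2$. By \eqref{eq:zeta} and \eqref{eq:H2}, $H_t(z_n/\tau_0)\le H_t(g)$. For $t\ge1$, \eqref{eq:H3} and \eqref{eq:H1} give
$$H_t(f)\le\|f_1\|_2^2/t+2H_t(g)\le(8R^2+2)H_t(g).$$
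For $t\le1$ we have $H_t(f)\le1\le2H_t(g)$. Since $H_t(g)\le H_Y(t)$, this proves (b). \qed

\subsection*{Proof of Theorem \ref{thm:opt}(c)}

Suppose that $\rho_X=O(\rho_0)$ at $0$ for every plane $X$, and fix a unit vector $x$. The closed, convex, symmetric sets
$$\{y:\ \|y\|\le1,\ \Delta(x,\tau y)\le n\rho_0(\tau)\text{ for all }0<\tau\le1/n\},\qquad n\ge1,$$
cover the unit ball. By Baire's theorem, one of them is a neighbourhood of $0$. So the norm is Fr\'echet differentiable at every unit vector $x$. This is impossible in a separable space with nonseparable dual \cite[Chapter II]{DGZ}. \qed

\section{Preduals of arbitrary von Neumann algebras}

\subsection*{Proof of Theorem \ref{thm:all}}

Take a maximal family $(\varphi_i)_{i\in I}$ of normal states with mutually orthogonal supports $p_i$. Then $\sum p_i=1$. Fix an admissible weight with $w(1)=1$, and let $\|\cdot\|_{ij}$ be the norm of Theorem \ref{thm:main} for the state $\varphi_{ij}=(\varphi_i+\varphi_j)/2$. Recall that Theorem \ref{thm:main} does not require the state to be faithful. For $x\in\M_*$ put
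$$x_{i\bullet}(a)=x(p_ia),\qquad x_{\bullet i}(a)=x(ap_i),\qquad x_{ij}(a)=x(p_iap_j),$$
and define
$$\tn{x}^2=\|x\|_1^2+\sum_i\|x_{i\bullet}\|_{ii}^2+\sum_i\|x_{\bullet i}\|_{ii}^2+\sum_{i,j}\|x_{ij}\|_{ij}^2 .$$
Since $\|\sum p_ia_i\|^2\le\sum\|a_i\|^2$ for finite sums, duality gives $\sum_i\|x_{i\bullet}\|_1^2\le\|x\|_1^2$. The same holds for the $x_{\bullet i}$, and hence for the $x_{ij}$. By \eqref{eq:equiv}, $\tn{\cdot}$ is an equivalent norm.

Let $X$ be reflexive, and take $\omega$ and $\gamma$ as in \eqref{eq:Ak}. For finite $F\subset I$ write $r_F=1-\sum_{i\in F}p_i$. We make the following choices, which depend only on $X$.
\begin{itemize}
\item Take a finite $F_0\neq\emptyset$ with $\omega(r_{F_0})\le\gamma(1/2)$, and put $\eta=1/(16|F_0|)$.
\item Take a finite $F\supset F_0$ with $\omega(r_F)\le\gamma(\eta)$, and put $\eta'=\eta/|F|$.
\item Take $s\in(0,1)$ such that $\omega(p_ipp_i)\le\min\{\gamma(\eta),\gamma(\eta')\}$ whenever $i\in F$ and $p$ is a projection with $\varphi_i(p)\le2s$.
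\end{itemize}
The last choice is possible because $\varphi_i$ is faithful on $p_i\M p_i$ and $\varphi_i(p)=\varphi_i(p_ipp_i)$.

Let $v\in X$ with $\|v\|_1=1$. We claim that one of the components $v_{i\bullet},v_{\bullet i},v_{ij}$ has $E_s\ge\eta'$, computed with the corresponding state. With $r=r_{F_0}$ we have $a=rar+(1-r)a+ra(1-r)$. So \eqref{eq:Ak} gives
$$\sum_{i\in F_0}\big(\|v_{i\bullet}\|_1+\|v_{\bullet i}\|_1\big)\ge\tfrac12 .$$
By symmetry we may assume that $\|v_{i\bullet}\|_1\ge4\eta$ for some $i\in F_0$. Let $\|a\|\le1$, and let $p,q$ be projections. There are two cases.

\smallskip\noindent(a) \emph{$\|v_{ij}\|_1>2\eta'$ for some $j\in F$.} If $\varphi_{ij}(p),\varphi_{ij}(q)\le s$, then $b=p_ipaqp_j$ satisfies $bb^*\le p_ipp_i$ and $b^*b\le p_jqp_j$. So $|v_{ij}(paq)|=|v(b)|\le\eta'$ by \eqref{eq:Ak}. Thus $E_s(v_{ij})\ge\eta'$.

\smallskip\noindent(b) \emph{$\|v_{ij}\|_1\le2\eta'$ for all $j\in F$.} If $\varphi_i(p)\le s$, then $b=p_ipaqr_F$ satisfies $bb^*\le p_ipp_i$ and $b^*b\le r_F$. Hence
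$$|v_{i\bullet}(paq)|\le|v(b)|+\sum_{j\in F}\|v_{ij}\|_1\le3\eta .$$
Thus $E_s(v_{i\bullet})\ge\eta\ge\eta'$, and the claim is proved.

\smallskip
Apply \eqref{eq:Q} and \eqref{eq:LE} to the component given by the claim, and convexity to the other terms of $\tn{\cdot}^2$. By homogeneity we obtain
$$\frac{\tn{x+v}^2+\tn{x-v}^2}2-\tn{x}^2\ge\frac{(w(s)\eta')^2}{16L}\,\|v\|_1^2,\qquad x\in\M_*,\ v\in X .$$
So $(X,\tn{\cdot})$ has modulus of convexity of power type 2.

If $\M$ is $\sigma$-finite, Theorem \ref{thm:main} with a faithful state gives both convexity and smoothness, as explained after its statement. If $\M$ is not $\sigma$-finite, then $I$ is uncountable, and the $\varphi_i$ span a copy of $\ell_1(I)$. By Day's theorem \cite{Day}, this space has no equivalent G\^ateaux smooth norm. Hence, for every equivalent norm on $\M_*$, some plane fails to be smooth. \qed

\end{document}
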